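# Nonlinear resonance at dense sprouts: existence, frequency and basin of solitary states in oscillator networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of power grid models show that a leaf attached to a hub, a dense sprout, can lose synchrony and settle at a frequency well below its natural one. The existing theory of these states is a linear-response approximation, which neither guarantees that they exist nor says which perturbations lead to them. We treat the full nonlinear second-order Kuramoto model in a limit of large hub degree, strong coupling and weak damping, on networks of arbitrary size. We prove that the state exists and is exponentially stable. The hub swings like a pendulum of finite amplitude, and the sprout's frequency obeys an explicit law in terms of elliptic integrals. This law differs from the linear prediction at leading order. We also prove that the state attracts a macroscopic set of single-node perturbations, with a sharp upper edge when the natural frequency is less than twice the hub's. This gives the limiting basin stability and survivability of a dense sprout under perturbations in the direction of its power injection.

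## 1. Introduction

Power grids must remain synchronized after large local disturbances, and whether they do depends on where the disturbance strikes. Two probabilistic measures quantify this. Basin stability [1] is the probability of eventually returning to synchrony. Survivability [2] is the probability that all frequencies stay within given bounds. Both are usually estimated by simulation, which showed early on that tree-like parts of a grid are weak points [3].

Nitzbon et al. [4] combined the two measures and found a new asymptotic state. After a perturbation at a *dense sprout*, a leaf whose neighbour has high degree, the leaf can rotate at about half its natural frequency. Such trajectories may respect the frequency bounds without ever resynchronizing. Weakly detached nodes were later also studied in a model of the British grid [5]. Other work on solitary states concerns regular or globally coupled networks [6, 7] and lossy lines [8].

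The closest earlier work is that of Niehues et al. [9], who identified the mechanism as a resonance with a Laplacian mode localized at the hub. They linearized the synchronized cluster and derived a self-consistency equation for the solitary frequency. As they point out, a solution of this equation does not guarantee a solitary state, and their stability criterion is heuristic.

In this study we prove existence and stability for the nonlinear equations, derive a nonlinear frequency law, and identify single-node perturbations that lead to the state.

The underlying ideas are classical. The trapping of a driven rotor by a resonance of its support is the Sommerfeld effect [10]. Capture of an oscillator from small amplitude by a slowly varying drive is known from celestial mechanics and as autoresonance [11–13]. We also use successive averaging [14] and the conformally symplectic structure of uniformly damped systems [15]. In our setting the drive is itself a dynamical variable, and the estimates must hold for all times and uniformly in the number of nodes.

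## 2. Methods

### 2.1. Oscillator model

As in [4], the phases on a connected graph with $N$ nodes obey

$$\ddot\phi_i=P_i-\alpha\dot\phi_i-K\sum_{j\sim i}\sin(\phi_i-\phi_j),\qquad \sum_iP_i=0. \tag{2.1}$$

Let $z$ be a leaf and $h$ its neighbour, the *root*. Let $\mathcal N$ be the set of the $d$ other neighbours of $h$. By symmetry we may take $P:=P_z>0$. We put

$$\omega_0=\sqrt{Kd},\qquad \nu=\frac{P}{\alpha\omega_0}.$$

Thus $\nu$ is the sprout's natural frequency $P/\alpha$ in units of the root's small-oscillation frequency.

### 2.2. The root as a pendulum

Consider a libration of $\ddot x=-\sin x$ with amplitude $2\arcsin k$. Its frequency, its action and the time average of $\cos x$ are

$$\Omega=\frac{\pi}{2\mathsf K},\qquad I=\frac8\pi\left(\mathsf E-(1-k^2)\mathsf K\right),\qquad c=\frac{2\mathsf E}{\mathsf K}-1, \tag{2.2}$$

where $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $k$ [16]. The energy is $h(I)=2k^2$, and $h'=\Omega$. The average $c$ decreases from 1 and vanishes at $k_c^2\approx0.826$.

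Chebyshev's integral inequality gives $\mathsf E-(1-k^2)\mathsf K\le k^2\mathsf K/2$. Hence

$$\left|\frac{d\Omega}{dI}\right|=\frac{\Omega^2\,(\mathsf E-(1-k^2)\mathsf K)}{4k^2(1-k^2)\mathsf K}\le\frac1{8(1-k^2)}<1\qquad(k\le k_c).$$

So $\Omega+I$ increases strictly on $[0,k_c]$, from $1$ to $\nu_c\approx2.604$. On the same interval $\Omega$ falls from $1$ to about $0.677$.

### 2.3. Networks with a dense sprout

Fix a small number $\eta>0$ and a large number $\Lambda$.

**Definition 2.1 (admissible network).** The system (2.1) is *admissible* if the following conditions hold.

- **(H1) Topology.** All nodes except $h$ have degree at most $\Lambda$. The second smallest eigenvalue of the graph Laplacian is at least $(P/K)^2/\Lambda$.
- **(H2) Load.** We have $|P_h|\le K$. There is a synchronous state $\phi^*$ whose angle differences are at most 1 in modulus on every line, with $\sum_{j\in\mathcal N}(\phi_h^*-\phi_j^*)^2\le\Lambda d^{-\eta}$.
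- **(H3) Parameters.** We have $d^{1/2}\le K/P\le d^{\Lambda}$ and $1+\eta\le\nu\le\nu_c-\eta$.

No symmetry is assumed, cycles are allowed, and $N$ is not bounded. The sum in (H2) has the required order whenever $K/P\ge d^{(1+\eta)/2}$ and each line at the root carries at most a fixed multiple of $P$. A balanced star with $P_i=\pm P$ is the simplest example.

Throughout, constants and the meaning of "$d$ large" depend only on $\eta$ and $\Lambda$.

### 2.4. Stability measures

A single-node perturbation adds $(\delta\phi,\delta\omega)$ to the phase and frequency of $z$ in the synchronous state. It is drawn uniformly from $[-\pi,\pi]\times[-\Delta\omega,\Delta\omega]$.

The basin stability $\beta$ is the probability of returning to synchrony. The survivability $\sigma$ is the probability that $|\dot\phi_i(t)|\le\Delta\omega$ for all $i$ and all $t\ge0$. We write $\beta_+$ and $\sigma_+$ for these probabilities conditioned on $\delta\omega>0$.

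## 3. Results

### 3.1. Existence, stability and frequency

**Theorem 3.1.** *Consider an admissible network with $d$ large, and let $k\in(0,k_c)$ be the unique solution of*

$$\Omega(k)+I(k)=\frac{P}{\alpha\sqrt{Kd}}. \tag{3.1}$$

*Then (2.1) has a solution, periodic up to a common phase shift, with the following properties.*

1. *The sprout gains one turn per period on all other nodes, which remain frequency-locked on average. Its frequency is*
$$\dot\phi_z(t)=\sqrt{Kd}\,\left(\frac{\pi}{2\mathsf K(k)}+O(1/d)\right). \tag{3.2}$$
2. *The root swings about the mean phase of $\mathcal N$ with amplitude $2\arcsin k+O(1/d)$. All remaining nodes have frequency $O(\sqrt K)$.*
3. *The solution is exponentially orbitally stable. Apart from the two zero exponents due to time shift and phase shift, all Floquet exponents have real part at most $-\alpha/3$.*

Equation (3.1) has a simple meaning. After averaging, the sum $J$ of the sprout's frequency and the root's action relaxes to $\nu$, whatever the two nodes exchange. Resonance then forces the sprout's frequency to equal $\Omega(I)$. To leading order, the surrounding network enters only through $d$. The proof is given in Appendices A and B.

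### 3.2. Perturbations that lead to the resonant state

**Theorem 3.2.** *Assume in addition that $K/P\le d^{1-\eta}$. Perturb the sprout by $(\delta\phi,\delta\omega)$, with $\delta\phi$ arbitrary.*

*(a) If $\eta\le\delta\omega/\omega_0\le1-\eta$, the trajectory converges to the orbit of Theorem 3.1, and*

$$\sup_{t\ge0}\max_i|\dot\phi_i(t)|\le\omega_0\left(\max\{1,2k\}+o(1)\right). \tag{3.3}$$

*(b) If $1+\eta\le\delta\omega/\omega_0\le2-\eta$ and $\nu\le2-\eta$, the sprout approaches its natural frequency:*

$$\limsup_{t\to\infty}|\dot\phi_z-P/\alpha|=O(\omega_0/d).$$

A sprout kicked below $\omega_0$ thus accelerates towards its natural frequency but never reaches it. At $\omega_0$ it locks to the root and pumps up the root's amplitude. It then slows down again, because a pendulum is slower at large amplitude. The proof is given in Appendix C.

### 3.3. Basin stability and survivability

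**Corollary 3.3.** *Let $d\to\infty$ along networks as in Theorem 3.2, with $\nu$ and $\Delta\omega/\omega_0$ fixed and*

$$\max\{1,2k\}<\Delta\omega/\omega_0<\nu. \tag{3.4}$$

*Then the probability that a perturbation is survived but does not resynchronize is at least $\omega_0/(2\Delta\omega)-o(1)$. If $\nu<2$, then moreover*

$$\beta_+\to0,\qquad \sigma_+\to\frac{\omega_0}{\Delta\omega}.$$

*Proof.* The perturbations in Theorem 3.2(a) survive by (3.3) and do not resynchronize. Those in (b) neither resynchronize nor survive, since $P/\alpha>\Delta\omega$. The hypotheses remain true when $\eta$ is decreased, so the remaining positive perturbations have vanishing probability. ∎

The interval (3.4) is never empty. Indeed $I\ge h(I)=2k^2$ and $\Omega>1/2$, so $\nu>2k^2+1/2\ge2k$.

### 3.4. Comparison with linear response

In our notation, equation (21) of [9] for the mean solitary frequency $\omega_s$ reads

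$$P-\alpha\omega_s=\frac{K^2}{2}\sum_\ell\frac{\alpha\omega_c\,v_\ell(h)^2}{(\lambda_\ell-\omega_c^2)^2+\alpha^2\omega_c^2},\qquad\omega_c=\frac{N}{N-1}\,\omega_s .$$

Here $(\lambda_\ell,v_\ell)$ are the eigenpairs of the linearized coupling on the network without $z$. At the synchronous state of an admissible network, one eigenvalue is $Kd(1+o(1))$. By interlacing, all others are $O(K)$.

If $\omega_s/\omega_0$ stays bounded and away from $0$ and $1$, the right-hand side is therefore $O(P/d^2)$. So the only solutions of order $\omega_0$ are asymptotic to $P/\alpha$ or to $\omega_0$. The true resonant frequency (3.2) lies below $\omega_0$ by a fraction that does not vanish as $d\to\infty$, and that approaches 32% as $\nu\to\nu_c$.

An exact identity explains the difference. Multiply (2.1) by $\dot\phi_i$, sum over $i$, and average over one period of a solitary state. The other nodes have mean frequency $-\omega_s/(N-1)$, so

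$$\sum_i\operatorname{Var}(\dot\phi_i)=\frac N{N-1}\,\omega_s\left(\frac P\alpha-\omega_s\right).$$

If $\omega_s$ is a fixed fraction of $P/\alpha$ and the oscillation is localized at the root, the root's amplitude must be of order one. The root then cannot be linearized.

## 4. Discussion

### 4.1. Relevance for power grids

The condition $1<\nu<\nu_c$ is a window for the degree of the root:

$$\frac{P^2}{\nu_c^2\,\alpha^2K}<d<\frac{P^2}{\alpha^2K}.$$

At the upper end the resonant frequency meets the natural one. At the lower end the mean stiffness $Kc$ of the root's lines vanishes. Inside the window, Corollary 3.3 shows that frequency bounds satisfying (3.4) fail to detect a fixed fraction of desynchronization events.

The parameters of [4] are $P=1$, $\alpha=0.1$ and $K=6$, and dense sprouts there have $d\ge5$. For $d=5$, equation (3.1) gives $k^2\approx0.45$. This corresponds to a sprout frequency of about $4.7$ and a peak root frequency of about $7.3$. Both values are consistent with [4], where the state rotates at about half of $P/\alpha=10$ and is visible for $\Delta\omega=7.5$ but not for $\Delta\omega=5$.

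This comparison is an extrapolation. Our theorems are asymptotic and give no explicit minimal degree, so they do not derive the empirical boundary between sparse and dense sprouts. We also make no claim about negative kicks, about $\nu\ge\nu_c$, or about networks with several hubs of comparable degree.

### 4.2. Relevance for dynamical networks in general

Two structural facts carry the proof. Uniform damping preserves a conformally symplectic structure under averaging. Also, after a suitable shift, the resonant state is a minimum of the averaged energy. Together these yield Lyapunov functions that control all network modes at once, with no non-resonance condition on the Laplacian spectrum. We expect this approach to apply to other rotors attached to hubs.

## 5. Conclusions

In the regime considered, the solitary states found at dense sprouts are exponentially stable periodic orbits of the full model. They are nonlinear resonances between a rotor and a pendulum, with a frequency fixed by (3.1). The same law determines the root's amplitude, and hence the frequency bounds within which these states can persist.

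## Appendix A. Reduction and normal form

We measure time in units of $1/\omega_0$ and put

$$\varepsilon=1/d,\qquad\mu=\sqrt\varepsilon,\qquad p=P/K,\qquad a=\alpha/\omega_0,\qquad\kappa=\eta/10 .$$

Then $a\nu=\varepsilon p$ and $p\le\mu$. The symbol $\lesssim$ denotes an inequality up to a constant, and $\asymp$ a two-sided one.

### A.1. Coordinates

Let $R$ be the set of the $n=N-2$ nodes other than $z$ and $h$. Let $e\in\mathbb R^R$ be the indicator of $\mathcal N$, and let $\Pi$ be the projection that removes the mean. Put $f=\mu\Pi e$, so that $|f|\le1$. With $\Phi$ the mean phase of $\mathcal N$, define

$$\psi=\phi_z-\Phi,\qquad x=\phi_h-\Phi,\qquad u_i=\phi_i-\Phi\quad(i\in R),\qquad q=u-u^*.$$

The mean frequency of all nodes decays as $e^{-at}$ and decouples. We write the frequencies relative to this mean as

$$\pi_z=\omega,\qquad\pi_h=y,\qquad\pi_R=\mu\big(v-(\omega+y)f\big)-\frac{\omega+y}{n}\mathbf 1,\qquad v\perp\mathbf 1. \tag{A.1}$$

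Then $\sum_i\pi_i\,d\phi_i=\omega\,d\psi+y\,dx+\mu v\cdot dq$.

We measure $v$ in the Euclidean norm and $q$ in the norm

$$\|q\|^2=\sum_{j\in\mathcal N}q_j^2+\sum_{\text{lines }ij\text{ in }R}(q_i-q_j)^2.$$

Since $e\cdot q=0$, the two parts of (H1) give

$$\|q\|\lesssim|\Pi q|\lesssim\|q\|/p. \tag{A.2}$$

Define

$$S=\sum_{j\in\mathcal N}(1-\cos u_j),\qquad T=\sum_{j\in\mathcal N}(\sin u_j-u_j),\qquad U_R=-\sum_{\text{lines }ij\text{ in }R}\cos(u_i-u_j)-\sum_{i\in R}\frac{P_iu_i}K.$$

Because $e\cdot u=0$, the root's lines have potential

$$\sum_{j\in\mathcal N}\big(1-\cos(x-u_j)\big)=d(1-\cos x)+S\cos x-T\sin x.$$

The system is therefore given by the vector field $X_H-aZ_0$, where $X_H$ is the Hamiltonian field of

$$H=\tfrac12\omega^2+\tfrac12y^2+1-\cos x+\varepsilon W,$$

and

$$\begin{aligned}W={}&\tfrac12|v-(\omega+y)f|^2+\tfrac d{2n}(\omega+y)^2-\cos(\psi-x)-\tfrac{P_h}Kx\\&+S\cos x-T\sin x+U_R(u)-U_R(u^*)+p\mu f\cdot q,\\ Z_0={}&(\omega-\nu)\partial_\omega+y\partial_y+(v-\nu f)\cdot\partial_v .\end{aligned}$$

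The shift by $\nu$ in $Z_0$ supplies the sprout's power injection. The shift by $\nu f$ is compensated by the last term of $W$.

By (H2), $\sum_{\mathcal N}(u_j^*)^2\lesssim\varepsilon^\eta$. The power balance at the root then gives $x^*=O(\varepsilon)$. The balance at the nodes of $R$ reads

$$\cos x^*\,\nabla S-\sin x^*\,\nabla T+\nabla U_R=0\qquad\text{at }u=u^*. \tag{A.3}$$

Let $(I,\vartheta)$ be action-angle variables of the pendulum, with $\vartheta=0$ at $x=0$, $y>0$. In terms of the nome $\mathsf q=I/32+O(I^2)$, the Fourier series of $\operatorname{cn}$ [16] gives

$$x=8\sum_{m\ge0}\frac{\mathsf q^{m+1/2}\sin\big((2m+1)\vartheta\big)}{(2m+1)(1+\mathsf q^{2m+1})}.$$

Hence $\sqrt{2I}e^{-i\vartheta}$ is a smooth symplectic chart, including at $I=0$.

The form $y\,dx-I\,d\vartheta$ is smooth and closed, so $y\partial_y-I\partial_I$ is a Hamiltonian field. We absorb its Hamiltonian, which carries the factor $a/\varepsilon\le\mu$, into $W$.

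Now put

$$J=\omega+I,\qquad\chi=\vartheta-\psi,\qquad\zeta=\sqrt{2I}\,e^{-i\chi},\qquad w=v-\omega f,\qquad\varpi=\Omega(I)-\omega.$$

The canonical pairs are $(\psi,J)$, $(\chi,I)$ and $(q,\mu v)$. The vector field is $X_H-aZ$ with

$$H=H_0+\varepsilon W,\qquad H_0=\tfrac12(J-I)^2+h(I).$$

The field $Z$ annihilates $\psi,\chi,q$ and satisfies $ZJ=J-\nu$, $ZI=I$ and $Zw=w$.

We work on the domain $0\le J\le3$, $\|q\|\le1$, $|v|\le4$, $\Omega+I\le\nu_c-\eta/2$. There $c$ and $1+\Omega'$ are bounded below by positive constants.

For a function of $(\psi,J,\zeta,q,v)$, the symbol $O(1)$ means that the function and each of its derivatives are bounded in the above norms, uniformly in the network. By (A.2) and (A.3), $W=O(1)$. By the first inequality in (A.2), the Poisson bracket of two $O(1)$ functions is $O(1/\mu)$.

### A.2. Averaging

Let $b(I)$ be the average of $\sin\vartheta\sin x$ over $\vartheta$. The integrand is non-negative, so $b=\sqrt{2I}\,B(I)$ with $B$ smooth and positive, and $B(0)=1/2$. Put

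$$A(I)=\tfrac12I^2+h(I)-\varepsilon b(I).$$

**Lemma A.1.** *There is a symplectic change of variables, moving $(\psi,J,\zeta)$ by $O(\varepsilon)$ and $(q,v)$ by $O(\mu)$, after which the vector field is $X_{\bar H+\mathcal R}-aZ$ with*

$$\bar H=\tfrac12J^2-JI+A(I)+\varepsilon b(I)(1-\cos\chi)+\varepsilon\big(\tfrac12|w|^2+U(I,q)\big)+\varepsilon E, \tag{A.4}$$

$$E=E_0(J,I)+\varepsilon^\kappa I\,E_1(I,q)+\mu E_2(J,I,q,w)+\varepsilon E_3(J,\zeta,q,w). \tag{A.5}$$

*Here $U$ and the $E_i$ are $O(1)$. The function $U$ and its $q$-gradient vanish at $q=0$, and its Hessian there is $\asymp\|q\|^2$. The remainder satisfies the following bounds.*

*(i) $\mathcal R=O(a^{12})$ where $|\varpi|\lesssim\varepsilon^\kappa$ and $\omega\ge1/2$.*

*(ii) $\mathcal R=\varepsilon^2\mathcal R_1+O(a^{12})$ where $\eta/2\le\omega\le2-\eta/2$ and $I$ is small. Here $\mathcal R_1=O(1)$ and $\mathcal R_1$ vanishes at $\zeta=0$.*

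*Proof.* **The damping under a change of variables.** For any function $G$ one has $[Z,X_G]=X_{ZG-G}$. Let $\Psi_s$ be the flow of $X_G$. Then $\Psi_1$ transforms $X_H-aZ$ into $X_{H'}-aZ$, where

$$H'=H\circ\Psi_1+a\int_0^1(ZG-G)\circ\Psi_s\,ds. \tag{A.6}$$

**One averaging step.** Suppose that $H=H_0+\varepsilon N_j+\varepsilon\mu^jW_j$ with $N_j,W_j=O(1)$, starting from $N_0=0$ and $W_0=W$. Expand $W_j$ in modes $e^{i(l\psi+m\chi)}$. On such a mode, $L=\omega\partial_\psi+\varpi\partial_\chi$ acts as multiplication by $i(l\omega+m\varpi)$.

Fix a smooth cutoff that equals 1 near 0 and is supported in $[-\eta/4,\eta/4]$. Decompose

$$W_j=\bar W_j+W_j^{\rm res}+LF.$$

The part $\bar W_j$ contains the modes with $l=0$. The part $W_j^{\rm res}$ contains the modes with $l\ne0$, each multiplied by the cutoff evaluated at $l\omega+m\varpi$. The function $F$ is obtained by dividing the rest by $i(l\omega+m\varpi)$.

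The modes decay faster than any power of $|l|+|m|$, while the derivatives of these multipliers grow only polynomially. Hence $\bar W_j$, $W_j^{\rm res}$ and $F$ are $O(1)$.

Take $G=\varepsilon\mu^jF$. Its flow moves $(\psi,J,\zeta)$ by $O(\varepsilon\mu^j)$ and $(q,v)$ by $O(\mu^{j+1})$. It therefore changes any $O(1)$ function by $O(\mu^{j+1})$. Since $\{H_0,G\}=-LG$ and $a\le\varepsilon$, formula (A.6) gives the next Hamiltonian with

$$N_{j+1}=N_j+\mu^j(\bar W_j+W_j^{\rm res}),\qquad W_{j+1}=O(1).$$

We stop after a fixed number $M$ of steps with $\varepsilon\mu^M\le a^{12}$, which is possible by (H3). The domain shrinks only by $O(\mu)$. We collect the terms $\bar W_j$ in $\bar H$ and all other terms in $\mathcal R$.

**The first two orders.** The function $W$ depends on $\psi$ at fixed $\vartheta$ only through $\cos(\psi-x)$. So it contains only modes with $|l-m|\le1$, and its $(q,v)$-dependent part contains only modes with $l=m$. The same holds for the first generator $F$. Put $\widetilde W=W-\frac12LF$. Expanding (A.6) gives

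$$W_1=\partial_q\widetilde W\cdot\partial_vF-\partial_v\widetilde W\cdot\partial_qF+O(\mu).$$

Thus, up to $O(\mu)$, $W_1$ has only modes with $l=m$. In particular, $\bar W_1$ is independent of $\chi$ up to $O(\mu)$.

**The averaged Hamiltonian.** The function $x$ is odd in $\vartheta$ and changes sign under $\vartheta\mapsto\vartheta+\pi$. Hence, up to a function of $(J,I)$,

$$\bar W_0=\tfrac12|w|^2-b\cos\chi+c(I)S+U_R+p\mu f\cdot q.$$

By (A.2) and (A.3), the term of $c(I)S+U_R+p\mu f\cdot q$ that is linear in $q$ equals $(c(I)-1)\nabla S(u^*)\cdot q+O(\mu)$. Here $\nabla S(u^*)=O(\varepsilon^\kappa)$. The terms of higher order in $q$ define $U$. Its Hessian is uniformly positive by (H2) and the lower bound on $c$. This proves (A.4) and (A.5).

**The remainder.** In region (i), the cutoff vanishes for $l\ne0$ unless $|m|\gtrsim\varepsilon^{-\kappa}$. So every $W_j^{\rm res}$ is smaller than any power of $\varepsilon$.

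In region (ii), the frequency $l\omega+m\varpi=(l-m)\omega+m\Omega$ exceeds $\eta/4$ in modulus whenever $l\ne0$ and $|l-m|\le1$. Therefore $W_0^{\rm res}=0$ and $W_1^{\rm res}=O(\mu)$. The cutoff also vanishes for $m=0$, $l\ne0$, and only modes with $m=0$ contribute at $\zeta=0$. ∎

### A.3. The instantaneous resonance

Since $b=\sqrt{2I}\,B$ and $1+\Omega'$ is bounded below, we have

$$A''\asymp1+\varepsilon I^{-3/2},\qquad A'''\le C,\qquad|A'''|\lesssim A''/I,\qquad b'/b\le\frac1{2I}+C. \tag{A.7}$$

The one-sided bound on $A'''$ holds because $b'''>0$ near $I=0$. As $A'\to-\infty$ for $I\to0$, the equation $A'(I_*)=J$ defines an increasing function $I_*(J)$ for $J\le\nu$, with $I_*'=1/A''(I_*)$.

We also put $\hat\chi=\chi-\mu f\cdot q$. Under $X_{\bar H}-aZ$,

$$\dot J=a(\nu-J),\qquad\frac{d\hat\chi}{dt}=\partial_I\bar H\big|_{J,\chi,q,w}. \tag{A.8}$$

Indeed, $\dot\chi=\partial_I\bar H|_w+f\cdot\partial_w\bar H$ and $\mu\dot q=\partial_w\bar H$. Moreover, (A.2) gives

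$$(a/\varepsilon)\,|\hat\chi|\lesssim\mu\,(|\chi|+\|q\|). \tag{A.9}$$

## Appendix B. Proof of Theorem 3.1

Put $\hat\xi=(I-I_*(\nu))/\mu$. In this appendix, take $w=v-(\nu-I)f$. Let $Y=(\chi,q,\hat\xi,w)$, with the product norm.

**Lemma B.1.** *There is a constant $\varrho>0$ such that all solutions starting with $|J-\nu|\le a^5$ and $\|Y\|\le\varrho$ converge to one exponentially stable periodic orbit. Along them, $\|Y(t)\|\lesssim\|Y(0)\|+\varepsilon^\kappa$.*

*Proof.* **The averaged system at $J=\nu$.** Let $\mathcal H=\bar H/\varepsilon$. By (A.4) and (A.5), its gradient at $Y=0$ is $O(\varepsilon^\kappa)$. On a small fixed ball it is uniformly convex and has bounded third derivatives.

The symplectic form is $\mu(d\hat\chi\wedge d\hat\xi+dq\wedge dw)$. With $\mathbb J$ the corresponding standard symplectic operator, the equations read

$$\dot Y=\mu\mathbb J\nabla\mathcal H_1-\frac a2Y,\qquad\mathcal H_1=\mathcal H+\frac a\varepsilon I_*(\nu)\hat\chi+\frac a{2\mu}(\hat\chi\hat\xi+q\cdot w).$$

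By (A.2), $\mathbb J$ is bounded and $\|\mathbb J^{-1}\|\lesssim1/p$. Since $a/(\mu p)=\mu/\nu$, both $\mathcal H_1-\mathcal H$ and $(a/\mu)\mathbb J^{-1}$ are $O(\mu)$.

The equilibrium equation is $\nabla\mathcal H_1(Y)=\frac a{2\mu}\mathbb J^{-1}Y$. By the contraction principle it has a solution $Y_*=O(\varepsilon^\kappa)$. Let $\mathcal H_2$ be $\mathcal H_1$ minus its first-order Taylor polynomial at $Y_*$. Then

$$\dot Y=\mu\mathbb J\nabla\mathcal H_2-\frac a2(Y-Y_*).$$

By convexity,

$$\dot{\mathcal H}_2=-\frac a2\nabla\mathcal H_2\cdot(Y-Y_*)\le-\frac a2\mathcal H_2.$$

**The full system.** On the ball we have $\varpi=O(\mu)$, so Lemma A.1(i) applies. The condition $|J-\nu|\le a^5$ is therefore invariant, and the equation for $Y$ is perturbed by $O(a^5)$. Hence

$$\dot{\mathcal H}_2\le-\frac a2\mathcal H_2+Ca^5\sqrt{\mathcal H_2}.$$

This proves the bound on $Y$ and shows that eventually $\|Y-Y_*\|\lesssim a^4$.

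Let $Q$ be the Hessian form of $\mathcal H_2$ at $Y_*$. For a large constant $C_1$, define the norm

$$|(\delta J,\delta Y)|_*=Q(\delta Y)^{1/2}+\frac{C_1}a|\delta J|.$$

Every solution considered enters the $|\cdot|_*$-ball of radius $a^3$ about $(\nu,Y_*)$.

On this ball we use $\psi$ as the independent variable, which is possible since $\dot\psi=\Omega+o(1)$. The vector field in $(J,Y)$ is $O(a^3)$ there, so this change adds only $O(a^3)$ terms to the variational equations. In terms of $t$, they are

$$\delta\dot Y=\Big(\mu\mathbb J\,\mathcal H_2''(Y_*)-\frac a2\Big)\delta Y+O(|\delta J|)+O(a^3|\delta|_*),\qquad\delta\dot J=-a\,\delta J+O(a^4|\delta|_*).$$

The Hamiltonian part preserves $Q$. For $C_1$ large, $|\delta|_*$ therefore decays at rate at least $a/2-O(a^2)$. At the centre of the ball the vector field is $O(a^{10})$.

The period map $\psi\mapsto\psi+2\pi$ is thus a contraction of the ball into itself. Its fixed point is the required orbit. ∎

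The contraction rate and the decay $e^{-at}$ of the mean frequency give statement 3 of Theorem 3.1.

At $Y_*$, the equation $\dot\chi=0$ reads $\Omega(I)+I=\nu+O(\varepsilon)$. So, in the original variables, $I=I(k)+O(\varepsilon)$ and $\omega=\Omega(k)+O(\varepsilon)$ along the orbit. The angles $\psi$ and $\vartheta$ advance by $2\pi$ per period, while $x$ and $q$ are periodic. Finally, (A.1) gives $|\pi_i|\lesssim\mu$ for $i\in R$. This proves statements 1 and 2. ∎

## Appendix C. Proof of Theorem 3.2

The additional hypothesis gives $a\gtrsim\varepsilon^{2-\eta}$. By (A.1) and Lemma A.1, the perturbed initial state satisfies

$$J=\delta\omega/\omega_0+O(\varepsilon),\qquad\zeta=O(\varepsilon),\qquad\|q\|+|w|=O(\mu).$$

### C.1. Away from the resonance

Put $\rho(J)=\varepsilon/(2(1-J))$.

**Lemma C.1.** *The bounds*

$$|\zeta-\rho(J)|\lesssim\varepsilon,\qquad\|q\|+|w|\lesssim\mu$$

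*hold in case (a) until $J$ reaches $1-\varepsilon^\kappa$, which takes time $O(1/a)$. In case (b) they hold for all times.*

*Proof.* Let $w_0=v-Jf$ and $s=\|q\|+|w_0|$. We argue by continuity, assuming $|\zeta|\le\varepsilon^{1-2\kappa}$ and $s\le\varepsilon^{1/4}$. By Lemma A.1(ii),

$$\dot J=a(\nu-J)+O(\varepsilon^2|\zeta|+a^{12}). \tag{C.1}$$

In case (a), therefore, $\dot J\asymp a$. In case (b), $J$ stays within $o(1)$ of the interval between $J(0)$ and $\nu$.

**The network.** Let $\mathcal E_0(J,q,w_0)$ be $\bar H/\varepsilon$ at $\zeta=0$, minus its value at $q=w_0=0$. Then

$$\mathcal E_0=\tfrac12|w_0|^2+U(0,q)+O(\mu s).$$

Setting $\zeta=0$ changes the $(q,v)$-gradient of $(\bar H+\mathcal R)/\varepsilon$ by $O(|\zeta|^2+\varepsilon|\zeta|+a)=O(a)$. Hence

$$\dot q=\mu\,\partial_{w_0}\mathcal E_0+O(\mu a),\qquad\dot w_0=-\mu\,\partial_q\mathcal E_0-aw_0+O(\mu a).$$

Put $\mathcal E=\mathcal E_0+\frac a{2\mu}\,q\cdot w_0$. By (A.2), the added term is $O(\mu s^2)$. Differentiating gives

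$$\dot{\mathcal E}\le-\frac a2\big(|w_0|^2+q\cdot\partial_qU\big)+Ca\mu(s+\mu).$$

Since $q\cdot\partial_qU\gtrsim\|q\|^2$ and $\mathcal E+C\mu^2\asymp s^2+\mu^2$, it follows that $s\lesssim\mu$. Consequently $\dot q$, $\dot v$ and $\dot J$ are $O(\varepsilon)$.

**The root.** Put $\tilde\zeta=\zeta-\rho(J)$. Expanding the $\zeta$-equation at $\zeta=0$ gives

$$\dot{\tilde\zeta}=-\Big(i(1-J+\varepsilon\theta)+\frac a2\Big)\tilde\zeta+\varepsilon^2\sum_lc_l\,e^{il\psi}+O(\varepsilon^{3-6\kappa}).$$

Here $\theta(J,q,v)=O(1)$ is real and comes from the $\chi$-independent terms of (A.4). The coefficients $c_l(J,q,v)$ come from $E_3$ and $\mathcal R_1$. The coefficient $c_0$ also absorbs $\varepsilon^{-2}\big(-i\varepsilon\theta\rho-a\rho/2-a(\nu-J)\rho'\big)$.

We have $|c_l|\lesssim\varepsilon^{-\kappa}$ and $|\dot c_l|\lesssim\varepsilon^{1-\kappa}$, with constants that decay faster than any power of $|l|$.

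Duhamel's formula leads to the integrals

$$\int_0^te^{-a(t-t')/2}\,c_l\,e^{i\theta_l}\,dt',\qquad\dot\theta_l=\sigma_l+O\big((1+|l|)\varepsilon\big),\qquad\sigma_l=1+(l-1)J.$$

In the following bounds we suppress polynomial factors in $l$.

In case (a), either $\sigma_l\equiv1$ or $\sigma_l$ is monotone with $|\dot\sigma_l|\gtrsim a$. The set where $|\sigma_l|\le\sqrt a$ thus has duration $O(a^{-1/2})$. Outside this set we write

$$e^{i\theta_l}=\frac1{i\sigma_l}\frac d{dt}e^{i\theta_l}+O(\varepsilon/|\sigma_l|)$$

and integrate by parts. The boundary terms are $O(\varepsilon^{-\kappa}a^{-1/2})$, and the remaining integrand is $O\big(\varepsilon^{-\kappa}(\varepsilon/|\sigma_l|+a/\sigma_l^2)\big)$. Each integral is therefore

$$\lesssim\varepsilon^{-\kappa}\Big(a^{-1/2}+\frac\varepsilon a\log\frac1a\Big)=o(1/\varepsilon).$$

In case (b), all $|\sigma_l|\ge\eta/2$. The same integration by parts then gives this bound for all $t$, thanks to the factor $e^{-a(t-t')/2}$.

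The error term contributes $O(\varepsilon^{3-6\kappa}/a)=o(\varepsilon)$. Hence $|\tilde\zeta|\lesssim\varepsilon$ and $|\zeta|\lesssim\varepsilon^{1-\kappa}$. Both continuity assumptions are strictly improved. ∎

In case (b), equation (C.1) now gives $\limsup|J-\nu|\lesssim\varepsilon^3/a\lesssim\varepsilon$. Since $\omega=J+O(\varepsilon)$, Theorem 3.2(b) follows.

### C.2. Passage into the resonance

We now follow case (a) from $J=1-\varepsilon^\kappa$ to $J=\nu-a^5$. Put

$$r=\sqrt{I_*(J)},\qquad\xi=I-I_*(J),\qquad D=I_*'/I_*.$$

Define

$$V_0=\big[A(I)-A(I_*)-A'(I_*)\xi\big]+\varepsilon b(I)(1-\cos\chi)+\varepsilon\big(\tfrac12|w|^2+U(I,q)\big),\qquad\Theta=\frac{V_0}{\varepsilon r}.$$

The ratio $\Theta$ compares the excess energy with the depth of the resonance well.

At the starting time, $\sqrt{2I_*}=\rho\,(1+O(\varepsilon^{2-3\kappa}))$, so $r\asymp\varepsilon^{1-\kappa}$. Lemma C.1 gives $|\xi|\lesssim\varepsilon r$ and $|\chi|\lesssim\varepsilon/r$. Therefore $\Theta\lesssim\varepsilon^2/r^2+\varepsilon/r\lesssim\varepsilon^\kappa$.

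**Lemma C.2.** *We have $\Theta\le\varepsilon^{\kappa/2}$ until $J=\nu-a^5$.*

*Proof.* We argue by continuity. As long as the bound holds, (A.7) gives

$$|\xi|\lesssim\sqrt\Theta\,\min\{r^2,\sqrt{\varepsilon r}\},\qquad|\chi|\lesssim\sqrt\Theta,\qquad\|q\|+|w|\lesssim\sqrt{r\Theta}. \tag{C.2}$$

In particular, $|\xi|/r\lesssim\varepsilon^{1/3}\sqrt\Theta$ and $|\varpi|\lesssim|\xi|+\varepsilon/r\lesssim\varepsilon^\kappa$. So Lemma A.1(i) applies.

It follows that $J$ increases, and that the stage lasts $O(\log(1/\varepsilon))$ in the slow time $\tau=at$. The remainder $\mathcal R$ contributes $O(\varepsilon^{10})$ to the differential inequality (C.6) below, and we omit it.

**An exact identity.** Use the coordinates $(J,\xi,\chi,q,w)$. Then

$$Z\xi=\xi+\ell,\qquad\ell(J)=I_*+(\nu-J)I_*'.$$

Let a subscript $*$ denote evaluation at $\xi=\chi=q=w=0$, and put

$$V=\bar H-\bar H_*+a\ell\hat\chi=V_0+\varepsilon(E-E_*)+a\ell\hat\chi.$$

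We have $d\bar H/d\tau=-Z\bar H$. By (A.8), the derivative of the last term of $V$ cancels the term $-\ell\,\partial_\xi\bar H$. Thus

$$\frac{dV}{d\tau}=\big((\nu-J)\partial_J-\xi\partial_\xi-w\cdot\partial_w\big)(\bar H-\bar H_*)+a(\nu-J)\ell'\hat\chi. \tag{C.3}$$

**The main terms.** The $J$-derivative of the square bracket in $V_0$ is $\frac12I_*'A'''(\tilde I)\xi^2$ for some $\tilde I$ between $I$ and $I_*$. By (A.7) it is at most $CI_*'V_0$. Using also the bound on $b'/b$, together with $|\xi|/I_*\lesssim\sqrt\Theta$, we obtain

$$\partial_JV_0\le\Big(\frac D2+CI_*'+CD\sqrt\Theta\Big)V_0,\qquad-(\xi\partial_\xi+w\cdot\partial_w)V_0\le C\sqrt\Theta\,V_0. \tag{C.4}$$

The second inequality uses the convexity of $A$.

**The error terms.** Any function of the form (A.5) satisfies

$$|E-E_*|\lesssim|\xi|+\varepsilon^\kappa r^2\|q\|+\mu(\|q\|+|w|)+\varepsilon r\sqrt\Theta\lesssim r\,\varepsilon^{\kappa/2}\sqrt\Theta. \tag{C.5}$$

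Here we used (C.2) and $\mu/\sqrt r\lesssim\varepsilon^{\kappa/2}$. The same bound holds for $\xi\partial_\xi E$ and $w\cdot\partial_wE$.

The functions $\partial_JE|_I$ and $I\partial_IE$ are again of the form (A.5). Since

$$\partial_J|_\xi=\partial_J|_I+D\,(I-\xi)\,\partial_I,$$

the derivative $\partial_J(E-E_*)$ obeys (C.5) with an extra factor $1+D$.

Next, (A.7) gives

$$\frac{I_*'}r\lesssim\frac{r^2}{r^3+\varepsilon}\lesssim\varepsilon^{-1/3},\qquad|\ell'|\lesssim|I_*''|\lesssim DI_*'.$$

With (A.9), this yields

$$\frac{a|\ell\hat\chi|}{\varepsilon r}\lesssim\varepsilon^{1/6}\sqrt\Theta,\qquad\frac{a|\ell'\hat\chi|}{\varepsilon r}\lesssim D\,\varepsilon^{1/6}\sqrt\Theta.$$

**Conclusion.** Put $\mathcal V=V/(\varepsilon r)$. The error bounds show that $\mathcal V=\Theta+O(\varepsilon^{3\kappa/4})$.

We have $d\log r/d\tau=(\nu-J)D/2$, which cancels the term $D/2$ in (C.4). Hence (C.3) gives

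$$\frac{d\mathcal V}{d\tau}\le C\,\frac{dI_*}{d\tau}\,\mathcal V+C\Big(1+\frac{d\log I_*}{d\tau}\Big)\varepsilon^{3\kappa/4}. \tag{C.6}$$

Over the whole stage, $I_*$ changes by $O(1)$, while $\tau$ and $\log I_*$ change by $O(\log(1/\varepsilon))$. Gronwall's inequality gives

$$\Theta\lesssim\varepsilon^{3\kappa/4}\log(1/\varepsilon).$$

For large $d$ this strictly improves the assumed bound. ∎

### C.3. Convergence and frequency bound

At $J=\nu-a^5$ we have $r\asymp1$, so (C.2) gives $\|Y\|\lesssim\varepsilon^{\kappa/4}$. By Lemma B.1, the trajectory converges to the orbit of Theorem 3.1.

It remains to bound the frequencies in the three stages, covered by Lemmas C.1, C.2 and B.1.

- **The sprout.** In the first stage, $\omega=J+o(1)$ with $J<1$. Afterwards, $\omega=\Omega(I)+o(1)$. So $|\omega|\le1+o(1)$ throughout.
- **The root.** At all times $I\le I(k)+o(1)$. Hence $|y|\le\sqrt{2h(I)}\le2k+o(1)$.
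- **All other nodes.** By (A.1), $|\pi_i|\lesssim\mu$ for $i\in R$.

The mean frequency is $O(1/N)$. Restoring the time unit $1/\omega_0$ gives (3.3) and completes the proof of Theorem 3.2(a). ∎
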